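\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}

\title{A Poincar\'e--Bendixson Theorem for Diffusions,\\ Periodic Measures and Random Periodic Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poincar\'e--Bendixson theorem is obtained for strong Markov processes in the plane with continuous paths and locally bounded speed. It is proved that every ergodic invariant probability measure is either mixing, or the average of a periodic measure which is mixing on disjoint Poincar\'e sections. No non-degeneracy, smoothness or Feller property is assumed, and the speed condition cannot be dropped. For planar stochastic flows with locally Lipschitz coefficients, the periodic measure is shown to be the law of a unique adapted random periodic path on the original Wiener space, which attracts almost every solution with an asymptotic phase. The same alternative for invariant measures is proved for smooth equations on $\R^d$ whose noise spans a fixed subspace of dimension $d-2$. It fails for dimension $d-3$.
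\end{abstract}

\section{Introduction}

The Poincar\'e--Bendixson theorem is the basic tool for finding periodic motions of autonomous systems (see \cite{ciesielski} for its history). In the language of ergodic theory, it says that an ergodic invariant probability measure of a planar flow sits on an equilibrium or on a closed orbit. Periodicity is a conclusion here: neither a period nor a rotating variable is given in advance. In this paper we will prove a theorem of this kind for random motions, with arbitrarily degenerate noise.

The objects which should replace closed orbits are known. Zhao and Zheng \cite{zh-zheng} introduced random periodic paths. Feng and Zhao \cite{fz} developed the ergodic theory of periodic measures of Markov semigroups, based on Poincar\'e sections and on mixing on these sections (PS-mixing). The existence results, however, start from a system which already carries a clock. This is a periodic forcing in \cite{fzz} and the rotation of a cylinder in \cite{uda}, \cite{zh-zheng}. The counterpart of the Poincar\'e--Bendixson theorem proposed in \cite{fz} is a Krylov--Bogoliubov theorem in which the period and the sections are assumed to exist. Moreover, PS-mixing is either assumed there or deduced from regularity or a spectral gap, and a random periodic path is recovered from a periodic measure only on an enlarged probability space. In other directions, Engel and Kuehn \cite{ek} studied motions with random periods on a given attracting random cycle, and the stochastic Poincar\'e--Bendixson theorem of \cite{zou} concerns the crater-like shape of a stationary distribution.

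For Harris recurrent processes, an alternative between convergence and periodicity goes back to Duflo and Revuz \cite{dr}. Degenerate diffusions with smooth coefficients have been studied under conditions on Lie brackets (\cite{ak}, \cite{ccdo}). But a degenerate diffusion need not be Harris recurrent on its ergodic components. The classical argument is not available either, since sample paths cross each other and pass through a transversal in both directions.

Our main result, Theorem \ref{main}, concerns an arbitrary strong Markov process in the plane with continuous paths and locally bounded speed. We will prove that for each ergodic invariant probability measure $\mu$, exactly one of two things happens. Either
$$
\int|P(t)f(x)-\mu(f)|\,\mu(dx)\to0 \quad\mbox{as } t\to\infty
$$
for every bounded Borel function $f$, or $\mu$ is the average of a PS-mixing periodic measure $\{\rho_s\}_{s\in\R}$ with a minimum period $\tau>0$. In the second case there is a phase $\varphi$ with values in $\R/\tau\mathbb Z$ such that
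$$
\varphi(X_t)=\varphi(X_0)+t,\qquad \int|P(t)f(x)-\rho_{t+\varphi(x)}(f)|\,\mu(dx)\to0 .
$$
Thus in the plane the period, the sections and PS-mixing come out of the dynamics, and the regime described in \cite{fz} is the only alternative to mixing. Quasi-periodicity is impossible, and so is weak mixing without mixing. For Feller processes we deduce the long time behaviour of every initial law with tight time averages, outside a set of times of density zero (Theorem \ref{every}).

The proof has two parts. The first is topological: any set of full measure of paths of a stationary planar process, with finite crossing intensities, contains two pieces which form a directed loop. The idea behind it is that an invariant flux on a surface of genus zero must vanish, which is familiar from Katok's work on flows \cite{katok}. Here it has to be carried out without transversals, for paths which need not be rectifiable. The second part uses the conditional law of the process given its remote past, as in the theory of entrance laws (\cite{dynkin}). We show that every point of a typical path determines this law asymptotically. The duration of a loop must then be a period.

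For stochastic differential equations (SDEs) we go on to the pathwise statement. We will prove that the periodic measure is the law of a unique adapted random periodic path on the Wiener space itself, and that this path is attracting (Theorem \ref{path}). No hypothesis on Lyapunov exponents or contraction is made. We also describe the geometry: unless the noise vanishes on the support, the Poincar\'e sections are arcs, and the noise acts only along them. That tangency to the isochrons of a limit cycle obstructs hypoellipticity was observed in \cite{tantet}. Our result says that such tangency is necessary for periodicity in law. In the plane, and for adapted paths, this answers the question raised in \cite{fz} of when a noisy perturbation of a periodic motion is random periodic.

Finally, we will show by a different argument that the alternative holds in any dimension for smooth SDEs whose noise misses at most two fixed directions (Theorem \ref{high}). This covers every additive noise of rank at least $d-2$.

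\section{Diffusions, periodic measures and examples}

Let $\X$ be a closed subset of $\R^d$ and $\mathcal P(\X)$ the set of Borel probability measures on it. By a {\it diffusion} on $\X$ we mean a family $\{\PP_x\}_{x\in\X}$ of laws on $C(\R^+,\X)$, Borel in $x$, under which the coordinate process $X$ starts at $x$ and is a time-homogeneous strong Markov process for its right-continuous natural filtration. A process on a Borel subset of $\X$ is included by letting all other points stay at rest. Write
$$
P(t,x,B)=\PP_x(X_t\in B),\quad P(t)f(x)=\E_xf(X_t),\quad P^*(t)\alpha=\int P(t,x,\cdot)\,\alpha(dx).
$$
As paths are continuous, $t\mapsto P^*(t)\alpha$ is weakly continuous. Invariant measures are always probability measures. An invariant measure is ergodic if the corresponding stationary process is ergodic.

Recall from \cite{fz} that $\rho:\R\to\mathcal P(\X)$ is a {\it periodic measure} of period $\tau$ if
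$$
\rho_{s+\tau}=\rho_s,\qquad P^*(t)\rho_s=\rho_{s+t},\qquad s\in\R,\ t\geq0 .
$$
Its average $\bar\rho=\frac1\tau\int_0^\tau\rho_s\,ds$ is invariant. Set $\T=\R/\tau\mathbb Z$.

\begin{defi}\label{types}
An ergodic invariant measure $\mu$ is of {\rm stationary type} if for every bounded Borel function $f$,
$$
\int|P(t)f-\mu(f)|\,d\mu\to0\quad\mbox{as } t\to\infty.
$$
It is of {\rm periodic type} if $\mu=\bar\rho$ for a periodic measure $\rho$ with a minimum period $\tau>0$, and there are a Borel set $L\subset\X$ and a Borel map $\varphi:L\to\T$ whose level sets $L_s=\varphi^{-1}(s)$ satisfy, for every $s$:

(a) $\rho_s(L_s)=1$;

(b) $\PP_x(X_t\in L_{s+t}\mbox{ for all }t\geq0)=1$ for every $x\in L_s$;

(c) $\int|P(t)f-\rho_s(f)|\,d\rho_{s-t}\to0$ as $t\to\infty$, for every bounded Borel function $f$.
\end{defi}

By (b), the $L_s$ are disjoint Poincar\'e sections in the sense of \cite{fz}. Taking $t=k\tau$ in (c) shows that $\rho$ is PS-mixing. Averaging (c) over $s$ gives
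\begin{equation}\label{phase}
\int|P(t)f(x)-\rho_{t+\varphi(x)}(f)|\,\mu(dx)\to0 .
\end{equation}
The two types exclude each other, since $P(t)$ acts on functions of $\varphi$ by rotation.

We will need only one quantitative assumption, that the speed is locally bounded.

\medskip
\noindent{\bf Condition B}: {\it For every compact $K\subset\X$ and $\varepsilon>0$ there is $\delta>0$ such that}
$$
\sup_{x\in K}\PP_x\Big(\sup_{t\leq\delta}|X_t-x|\geq\varepsilon\Big)<1 .
$$

This holds for any diffusion which solves an SDE with locally bounded Borel coefficients, as the supremum is then $O(\delta)$ by Doob's inequality. It also holds when $P(t)$ is a strongly continuous semigroup on $C_0(\X)$.

\begin{exmp}
Consider, in polar coordinates $(r,\phi)$,
$$
dr=(r-r^3)\,dt+r\circ dW^1,\qquad d\phi=dt+c\,dW^2 .
$$
For $c=0$ this is the example of \cite{zh-zheng}, in the form given in \cite{ek}. The invariant measure on $\{r>0\}$ is of periodic type and the sections are the rays. For $c\neq0$ it is of stationary type.
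\end{exmp}

The next example shows that planarity alone is not enough.

\begin{exmp}\label{fast}
There is a planar diffusion, violating Condition B, with an ergodic invariant measure of neither type.

Take an irrational linear flow on the torus $\R^2/\mathbb Z^2$. An irrational rotation has a non-atomic, infinite, $\sigma$-finite ergodic invariant measure (\cite{schmidt}). Suspending it, we get a conservative ergodic invariant measure $m$ of the flow, carried by an invariant Borel set $N$ of zero area. By Fubini's theorem there is a point $a$ with $m(2a-N)=0$. The set $A=N\setminus(2a-N)$ is invariant, carries $m$, and is disjoint from $2a-A$. The quotient of the torus by $x\mapsto2a-x$ is a sphere. The quotient map is injective on $A$, and the image of $A$ omits the image of $a$. So $A$ is mapped continuously and injectively into the plane.

Choose a bounded Borel function $g>0$ with $\int g\,dm=1$. Discard the null set of orbits along which the integral of $g$ converges in some time direction, and run the flow with speed $1/g$. We obtain a Borel flow on a subset of the plane, with continuous injective orbits and with the image of $g\,dm$ as an ergodic invariant probability measure. This is a diffusion whose transition probabilities are Dirac masses. Limits of Dirac masses are Dirac masses, so either type would force an equilibrium or a closed orbit in $A$.
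\end{exmp}

\section{Closed loops of stationary planar processes}

In this section we prove the topological part of the theorem. The Markov property is not used.

Consider a round annulus with inner circle $C^-$ and outer circle $C^+$. A {\it crossing} of it by a continuous path $\gamma$ is an interval $[s,t]$ such that $\gamma(s)$ and $\gamma(t)$ lie on different circles and $\gamma((s,t))$ lies strictly between them. A bounded time interval meets only finitely many crossings, and outward and inward crossings alternate.

\begin{thm}\label{loop}
Let $\{X_t\}_{t\in\R}$ be a stationary ergodic process with continuous paths in $\R^2$. Assume that for every round annulus the number of crossings ending in $(0,1]$ has finite mean. Then every set $\Omega_0\subset C(\R,\R^2)$ of probability one contains paths $\gamma,\gamma'$, possibly equal, such that
\begin{equation}\label{closing}
\gamma(t)=\gamma'(s'),\qquad \gamma'(t')=\gamma(s)\qquad\mbox{for some } s<t,\ s'<t'.
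\end{equation}
\end{thm}

\begin{proof}
If some $\gamma\in\Omega_0$ is not injective, take $\gamma'=\gamma$. So assume that all paths in $\Omega_0$ are injective. By inner regularity we may also assume that $\Omega_0$ is $\sigma$-compact.

The distance from $X_t$ to at least one of three fixed non-collinear points is non-constant with positive probability. Hence some annulus centred at this point is crossed with positive probability. After narrowing it, we may assume that neither radius is an atom of the maximum or the minimum of the distance over a rational time interval. Then almost surely neither radius is a local extreme value, so no two crossings share an endpoint.

Mark each crossing by the pair $z=(u,v)\in C^-\times C^+$ of the ends of its arc. Let $m^+$ and $m^-$ be the mean counting measures of the marks of outward and of inward crossings ending in $(0,1]$. As the two kinds alternate, these measures have the same finite positive mass. Normalise them to be probability measures. Their marginals have no atoms, since otherwise, by Birkhoff's theorem, the path would visit one point infinitely often. We claim that
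\begin{equation}\label{balance}
m^+=m^- .
\end{equation}

Number the crossings in positive time by $k=0,1,2,\dots$, beginning with an outward one, and let $z_k=(u_k,v_k)$ be their marks. By Birkhoff's theorem we can fix an injective path, with pairwise disjoint crossings, for which the empirical measures of $\{z_{2k}\}$ and $\{z_{2k+1}\}$ converge weakly to $m^+$ and $m^-$. Identify $C^-\setminus\{u_0\}$ and $C^+\setminus\{v_0\}$ with $(0,2\pi)$ by the anticlockwise angles from $u_0$ and $v_0$. Since the marginals have no atoms, the weak convergence also holds in $[0,2\pi]^2$.

Disjoint arcs which cross an annulus meet its two circles in the same cyclic order. Thus for $j,k\geq1$ we have $u_j<u_k$ if and only if $v_j<v_k$. It follows that the function $a(u,v)=u+v$ is injective on the closure $Z$ of $\{z_k\}_{k\geq1}$, and $Z$ carries both $m^+$ and $m^-$. Put $a_k=a(z_k)$ and
$$
H(c)=m^+(a\leq c)-m^-(a\leq c).
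$$
The laws of $a$ under $m^\pm$ have no atoms. So $H$ is continuous, and for every $c$,
\begin{equation}\label{H}
H(c)=\lim_{N\to\infty}\frac2N\sum_{k=1}^N(-1)^k\,1_{\{a_k\leq c\}} .
\end{equation}

For even $k$, the part of the path from $u_k$ to $u_{k+1}$ lies outside the closed inner disc, apart from its ends. These parts are pairwise disjoint. By the Jordan curve theorem, no two of the pairs $\{u_k,u_{k+1}\}$, $k$ even, separate each other on $C^-$. For odd $k$, the part from $v_k$ to $v_{k+1}$ lies inside the outer disc, and the same holds for the pairs $\{v_k,v_{k+1}\}$ on $C^+$. Therefore, if $j,k\geq1$ are distinct and have the same parity, then $a_k$ lies between $a_j$ and $a_{j+1}$ if and only if $a_{k+1}$ does.

Compare the sums in (\ref{H}) for $c=a_j$ and $c=a_{j+1}$. The terms of the difference cancel in consecutive pairs, with the possible exception of $k=1$, $k=N$ and one of $j,j+1$. So the two sums differ by at most $3$, and $H(a_j)=H(a_{j+1})$. By continuity, $H$ is constant on $a(Z)$. It is also constant on each complementary interval of $a(Z)$, as such an interval has no mass. Hence $H$ is constant on $\R$, so $H=0$. Since $a$ is injective on $Z$, this proves (\ref{balance}).

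The set $R=\{(\gamma(s),\gamma(t)):\gamma\in\Omega_0,\ s<t\}$ is $\sigma$-compact. We have $(u,v)\in R$ for $m^+$-a.e.\ $(u,v)$, and $(v,u)\in R$ for $m^-$-a.e.\ $(u,v)$. By (\ref{balance}) some pair has both properties, which is (\ref{closing}).
\end{proof}

\section{Poincar\'e sections and the Poincar\'e--Bendixson alternative}

We now show that a loop produces a period, and that a period produces the whole structure of Definition \ref{types}. The first two results hold for a diffusion in any dimension.

Fix a sequence $\{f_j\}_{j\geq1}$ dense in the unit ball of $C_0(\R^d)$. Weak convergence in $\mathcal P(\X)$ is metrised by
$$
\|\alpha-\beta\|=\sum_j2^{-j}|\alpha(f_j)-\beta(f_j)|\leq2 .
$$
For Borel functions $t\mapsto\alpha_t,\beta_t\in\mathcal P(\X)$, defined for all $t$ beyond some $t_0$, set
$$
D(\alpha,\beta)=\limsup_{T\to\infty}\frac1T\int_{t_0}^T\|\alpha_t-\beta_t\|\,dt ,
$$
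and write $\alpha\sim\beta$ if $D(\alpha,\beta)=0$. The pseudometric $D$ is invariant under the shifts $(\vartheta_s\alpha)_t=\alpha_{s+t}$, $s\in\R$. Denote by $p(x)$ the function $t\mapsto P(t,x,\cdot)$.

Let $\mu$ be an ergodic invariant measure and $\{X_t\}_{t\in\R}$ the stationary process, realised on $C(\R,\X)$. Let $\mathcal G=\bigcap_t\sigma(X_s:s\leq t)$ be its remote past. Take a regular conditional law of the path given $\mathcal G$, and let $\nu_t$ be its marginal at time $t$. Then $\nu$ is a continuous $\mathcal P(\X)$-valued process, and $(X,\nu)$ is stationary and ergodic. By the Markov property and reverse martingale convergence,
\begin{equation}\label{reverse}
\E\,|P(t)f(X_{-t})-\nu_0(f)|\to0\quad\mbox{as } t\to\infty
\end{equation}
for every bounded Borel $f$. Define
$$
\Delta(s)=\E\,\|\nu_s-\nu_0\| .
$$

The points at which two paths meet are exceptional points of both. It is therefore essential that the next lemma holds for all times simultaneously.

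\begin{lem}\label{forecast}
Almost surely, for all $s\in\R$,
$$
p(X_s)\sim\vartheta_s\nu\qquad\mbox{and}\qquad D(\vartheta_s\nu,\nu)=\Delta(s).
$$
\end{lem}

\begin{proof}
On each interval $[-n,0]$ the process $M_s=P(-s)f_j(X_s)$ is optional. By the strong Markov property, its value at any stopping time is the conditional expectation of $f_j(X_0)$. By the optional section theorem (\cite{dm}, IV.84), $M$ is indistinguishable from a right-continuous martingale. Hence $M_s\to\nu_0(f_j)$ almost surely as $s\to-\infty$ through all real values. It follows that
$$
g_n(X,\nu):=\sup_{s\leq-n}\|P(-s,X_s,\cdot)-\nu_0\|\to0\quad\mbox{a.s.}
$$
For all $s\in\R$ and $t\geq n$ we have
$$
\|P(t,X_s,\cdot)-\nu_{s+t}\|\leq g_n(\vartheta_{s+t}X,\vartheta_{s+t}\nu).
$$
Apply Birkhoff's theorem to a Borel majorant of $g_n$ which equals it almost surely. This shows that almost surely $D(p(X_s),\vartheta_s\nu)\leq\E g_n$ for all $s$. Letting $n\to\infty$ gives the first claim.

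By Birkhoff's theorem again, the empirical law of $\vartheta_t\nu$, $0\leq t\leq T$, almost surely converges weakly to the law of $\nu$ on $C(\R,\mathcal P(\X))$. Testing with the bounded continuous functions $\alpha\mapsto\|\alpha_s-\alpha_0\|$ gives the second claim.
\end{proof}

\begin{prop}\label{criterion}
If $\Delta(s)=0$ for some $s>0$, then $\mu$ is of stationary type or of periodic type.
\end{prop}

\begin{proof}
The function $\Delta$ is continuous, even and subadditive, so its zeros form a closed subgroup of $\R$. If this group is $\R$, then $\nu_t$ does not depend on $t$. By ergodicity it equals its mean $\mu$, and (\ref{reverse}) says that $\mu$ is of stationary type.

Otherwise the group is $\tau\mathbb Z$ with $\tau>0$. By Lemma \ref{forecast}, $\nu$ almost surely has minimum period $\tau$. The shifts act on $\tau$-periodic functions through the compact group $\T$, so an ergodic law is carried by one orbit. Thus $\nu=\vartheta_\Theta\rho$, where $\rho$ is a deterministic continuous function of minimum period $\tau$, and $\Theta$ is $\mathcal G$-measurable and uniform on $\T$. In particular $\mu=\E\nu_0=\bar\rho$.

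For each $t\geq0$, the Markov property gives $P^*(t)\nu_0=\nu_t$ a.s. By Fubini's theorem there is $s_0$ such that $P^*(t)\rho_{s_0}=\rho_{s_0+t}$ for a.e.\ $t\geq0$, and then for all $t\geq0$ by continuity. The semigroup property and periodicity show that $\rho$ is a periodic measure.

For $s\in\T$ define
$$
L'_s=\{x:p(x)\sim\vartheta_s\rho\},\qquad L_s=\{x:P(t,x,L'_{s+t})=1\mbox{ for a.e. }t>0\}.
$$
The sets $L'_s$ are pairwise disjoint, and hence so are the $L_s$. The set $\{(x,s):x\in L_s\}$ is Borel, so it is the graph of a Borel map $\varphi$ on a Borel set $L$.

Let $x\in L_s$. Then $\PP_x$-a.s.\ we have $X_t\in L'_{s+t}$ for a.e.\ $t$. The strong Markov property gives $X_\zeta\in L_{s+\zeta}$ a.s.\ for every bounded stopping time $\zeta$. Now (b) follows from the section theorem.

By Lemma \ref{forecast}, almost surely $X_t\in L'_{\Theta+t}$ for all $t$. So $X_0\in L_\Theta$ a.s.\ by the Markov property. Conditioning on $\mathcal G$ gives $\rho_\Theta(L_\Theta)=1$. Thus (a) holds for a.e.\ $s$, and by (b) for all $s$.

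Finally, the integral in (c) is non-increasing in $t$ by Jensen's inequality, and its average over $s\in\T$ is the expectation in (\ref{reverse}). So there is one value of $s$ for which (c) holds for all the $f_j$. Since $P(t)$ is a contraction from $L^1(\rho_s)$ to $L^1(\rho_{s-t})$, (c) holds for this $s$ and every bounded Borel $f$. Applying it to $P(r)f$ gives (c) for $s+r$, for any $r\geq0$.
\end{proof}

We are now ready to prove the main theorem.

\begin{thm}\label{main}
Every ergodic invariant measure of a diffusion on $\X\subset\R^2$ satisfying Condition B is either of stationary type or of periodic type.
\end{thm}

\begin{proof}
Fix an annulus, and consider the successive stopping times at which $\{X_t\}_{t\geq0}$ hits its two circles alternately. Every crossing which ends at a positive time, except perhaps the first, ends at one of these times. By Condition B and the strong Markov property, there are $\delta,q>0$ such that each gap between these times exceeds $\delta$ with conditional probability at least $q$. So their number in $[0,1]$ has finite mean, and Theorem \ref{loop} applies.

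Let $\Omega_0$ be the set of paths for which Lemma \ref{forecast} holds. Take $\gamma,\gamma'\in\Omega_0$ satisfying (\ref{closing}), and let $\nu,\nu'$ be the corresponding values of the process $\nu$. Then
$$
\vartheta_t\nu\sim p(\gamma(t))=p(\gamma'(s'))\sim\vartheta_{s'}\nu',\qquad
\vartheta_{t'}\nu'\sim p(\gamma'(t'))=p(\gamma(s))\sim\vartheta_s\nu .
$$
Shifting the first relation by $t'-s'$, we get $\vartheta_{t+t'-s'}\nu\sim\vartheta_s\nu$. Hence $\Delta((t-s)+(t'-s'))=0$, and Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{rmk}\label{conseq}
(i). If $P(t,x,\cdot)$ is a Dirac mass for all $t$ and $\mu$-a.e.\ $x$, then so are the limits $\mu$ or $\rho_s$. Thus $\mu$ sits on an equilibrium or a closed orbit. This is the classical statement, here without continuous dependence on the initial point.

(ii). The eigenvalues on the imaginary axis of the generator in $L^2(\mu)$ are simple. They form the set $\{0\}$ for the stationary type and $\frac{2\pi i}\tau\mathbb Z$ for the periodic type. Indeed, the convergence in Definition \ref{types} and in (\ref{phase}) extends to $f\in L^1(\mu)$. So a function with $f=e^{-i\lambda t}P(t)f$ for all $t$ is constant in the first case. In the second it is a function of $\varphi$, and hence a multiple of $e^{i\lambda\varphi}$. A spectral description of this kind is obtained in \cite{fz} assuming that a PS-mixing periodic measure exists.
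\end{rmk}

The alternative also governs initial laws which are singular to every invariant measure. Let $\mathcal C$ be the closed convex hull in $\mathcal P(\X)$ of all measures of stationary type, together with all the $\rho_s$ belonging to measures of periodic type.

\begin{thm}\label{every}
In the setting of Theorem \ref{main}, assume that $P(t)$ maps $C_b(\X)$ into itself. Let $\alpha\in\mathcal P(\X)$ be such that the averages $\frac1T\int_0^TP^*(t)\alpha\,dt$, $T\geq1$, are tight. Then
$$
\frac1T\int_0^T{\rm dist}(P^*(t)\alpha,\mathcal C)\,dt\to0\quad\mbox{as } T\to\infty .
$$
In particular, if the invariant measure $\mu$ is unique, then along a set of times of density one, $P^*(t)\alpha$ either converges to $\mu$ or approaches the set of mixtures of the $\rho_s$.
\end{thm}

\begin{proof}
Any sequence $T_n\to\infty$ has a subsequence along which the averages converge to an invariant measure $\mu'$. In particular $\mathcal C$ is not empty. The function $h_r(x)={\rm dist}(P(r,x,\cdot),\mathcal C)$ is bounded and continuous. By convexity,
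$$
{\rm dist}(P^*(t+r)\alpha,\mathcal C)\leq(P^*(t)\alpha)(h_r).
$$
So the upper limit of the averaged distance along the subsequence is at most $\mu'(h_r)$, for each $r$. By Theorem \ref{main} and (\ref{phase}), $\mu(h_r)\to0$ as $r\to\infty$ for every ergodic $\mu$. By the ergodic decomposition (\cite{dynkin}), the same holds for $\mu'$.
\end{proof}

The exceptional times cannot be removed in general, as an orbit spiralling towards a homoclinic loop shows. We do not decide here whether they can be removed in the absence of equilibria.

\section{Construction of random periodic paths on the Wiener space}

Consider now the It\^o equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sum_{i=1}^n\sigma_i(X_t)\,dW^i_t
\end{equation}
on $\R^d$, with locally Lipschitz coefficients and non-exploding solutions. It defines a diffusion which satisfies Condition B and whose semigroup preserves $C_b(\R^d)$. By the latter property, a solution starting at any point of the support $S$ of an invariant measure stays in $S$.

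We will use the following elementary case of the Stroock--Varadhan support theorem \cite{sv}. It says that the solution can follow the noise fields arbitrarily fast.

\begin{lem}\label{quick}
Let $z:[0,1]\to\R^d$ solve $\dot z=k(s)\sigma_i(z)$, $z(0)=x$, where $k$ is a step function. For every $\varepsilon>0$ and all sufficiently small $\delta>0$,
$$
\PP_x\Big(\sup_{s\leq1}|X_{\delta s}-z(s)|<\varepsilon\Big)>0 .
$$
In particular, $S$ is invariant under the local flows of $\pm\sigma_i$.
\end{lem}

\begin{proof}
By the Cameron--Martin theorem, there is an equivalent measure under which $Z_s=X_{\delta s}$ solves
$$
dZ=k(s)\sigma_i(Z)\,ds+\delta b(Z)\,ds+\sqrt\delta\sum_j\sigma_j(Z)\,d\tilde W^j ,
$$
with $\tilde W$ a Brownian motion. Stop $Z$ when it leaves a bounded neighbourhood of the curve $z$. The inequalities of Doob and Gronwall then show that $Z\to z$ uniformly in probability as $\delta\to0$.
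\end{proof}

For the rest of this section $d=2$. Let $(\Omega,\mathcal F,\PP)$ be the two-sided Wiener space, $\theta(t)$ its shift, and $\mathcal F_s^t$ the $\sigma$-field of the increments over $[s,t]$. Assume that (\ref{sde}) generates a cocycle $\Phi$ over $\theta$ such that $(t,x)\mapsto\Phi(t,\omega)x$ is continuous and each $\Phi(t,\omega)$ is injective. This is automatic for globally Lipschitz coefficients (\cite{ar}, \cite{kunita}). Following \cite{fz}, \cite{fzz}, a {\it random periodic path} of period $\tau$ is a measurable map $Y:\R\times\Omega\to\R^2$ such that almost surely
\begin{equation}\label{rpp}
\Phi(t,\theta(s)\omega)Y(s,\omega)=Y(s+t,\omega),\qquad Y(s+\tau,\omega)=Y(s,\theta(\tau)\omega),
\end{equation}
for all $s\in\R$ and $t\geq0$. It is {\it adapted} if each $Y(s)$ is $\mathcal F_{-\infty}^s$-measurable. It is {\it stationary} if $Y(s,\omega)=Y(0,\theta(s)\omega)$ a.s.\ for each $s$.

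The laws $\rho_s$ of an adapted random periodic path form a periodic measure, and they determine the path. Indeed, $\Phi(t,\theta(s-t)\omega)\rho_{s-t}$ is the conditional law of $Y(s)$ given $\mathcal F^s_{s-t}$. So by martingale convergence,
\begin{equation}\label{levy}
\delta_{Y(s,\omega)}=\lim_{k\to\infty}\Phi(k\tau,\theta(s-k\tau)\omega)\rho_s\quad\mbox{a.s.}
\end{equation}
For a general periodic measure the limit on the right exists, but need not be a Dirac mass. To show that it is one in our case, we first prove that the measurable phase is continuous where the noise acts.

Let $\mu$ be of periodic type, with support $S$, and put $G=L\cap S$. Call a continuous curve $\gamma:[0,a]\to G$ {\it coherent} if $\varphi(\gamma(t))=\varphi(\gamma(0))+t$ for all $t$. A solution starting at any point of $G$ is almost surely coherent.

\begin{lem}\label{box}
Let $y\in S$ and $\sigma_i(y)\neq0$. Every neighbourhood of $y$ contains a nonempty open set $O\subset S$, with a homeomorphism $(u,w)$ of $O$ onto an open rectangle of height less than $\tau$, such that $\varphi=w$ {\rm mod} $\tau$ on $G\cap O$. The level sets of $w$ are integral curves of $\sigma_i$.
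\end{lem}

\begin{proof}
Flowing a short transversal segment along $\sigma_i$ gives a small neighbourhood of $y$ with continuous coordinates $(u,v)\in(-3,3)^2$, centred at $y$, in which $\sigma_i\neq0$ and the integral curves of $\sigma_i$ are the lines $v={\rm const}$. Let $B=\{|u|<1,|v|<1\}$. As $\mu(B)>0$, there is a point of $G$ in $B$. The solution from this point has strictly increasing quadratic variation until it leaves $B$. So we can fix a coherent curve $\gamma:[0,a]\to B$, with $0<a<\tau$, which has infinite variation on every subinterval. It is injective, because $a<\tau$.

Set $h(t)=v(\gamma(t))$. Then $h$ is not constant on any interval, since an injective path in a $C^1$ arc has finite variation. We claim:

\smallskip
$(*)$ {\it If $q\in G\cap B$ and $v(q)$ lies strictly between $h(s)$ and $h(t)$, where $s<t$, then there is $r\in[s,t]$ with $h(r)=v(q)$ and $\varphi(\gamma(r))=\varphi(q)$.}
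\smallskip

By Lemma \ref{quick}, for each small $\varepsilon>0$ there is a coherent curve from $q$, of duration less than $\varepsilon$, which stays in the strip $|v-v(q)|<\varepsilon$ and visits both $\{u=-1\}$ and $\{u=1\}$. It crosses the rectangle $\{|u|\leq1,|v-v(q)|\leq\varepsilon\}$ horizontally, while $\gamma([s,t])$ crosses it vertically. So they meet at a point $\gamma(r_\varepsilon)$, $r_\varepsilon\in[s,t]$. There $|h(r_\varepsilon)-v(q)|\leq\varepsilon$, and $\varphi(\gamma(r_\varepsilon))\in\varphi(q)+[0,\varepsilon]$. Since $h$ and $\varphi\circ\gamma$ are continuous, any limit point $r$ of $r_\varepsilon$ proves $(*)$.

Suppose that $h(t_1)=h(t_2)$ with $t_1<t_2$. Choose $t_0\in(t_1,t_2)$ with $h(t_0)\neq h(t_1)$, and then $r'\in(t_0,t_2)$ with $h(r')$ strictly between these two values. By $(*)$ with $q=\gamma(r')$, there is $r\in[t_1,t_0]$ with $\varphi(\gamma(r))=\varphi(\gamma(r'))$. This is impossible, as $0<r'-r<\tau$. Hence $h$ is strictly monotone.

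Put $O=\{|u|<1,\ v\in h((0,a))\}$ and $w=s_0+h^{-1}(v)$, where $s_0\in\R$ represents $\varphi(\gamma(0))$. By $(*)$ we have $\varphi=w$ mod $\tau$ on $G\cap O$. Every point of $O$ lies on an integral curve of $\sigma_i$ through $\gamma$, so $O\subset S$ by Lemma \ref{quick}.
\end{proof}

\begin{thm}\label{path}
Let $\mu$ be an ergodic invariant measure of the planar equation (\ref{sde}) which is not of stationary type. Let $\rho,\tau,\varphi$ be given by Theorem \ref{main}.

(i). There is an adapted random periodic path $Y$ on the Wiener space with laws $\rho_s$. It is unique, and its minimum period is $\tau$.

(ii). For every $s$ and $\rho_s$-a.e.\ $x$,
\begin{align*}
&\Phi(k\tau,\theta(s-k\tau)\omega)x\to Y(s,\omega) &&\mbox{a.s.\ as } k\to\infty,\\
&|\Phi(t,\theta(s)\omega)x-Y(s+t,\omega)|\to0 &&\mbox{in probability as } t\to\infty .
\end{align*}

(iii). If all $\sigma_i$ vanish on $S$, then $Y$ is a closed orbit of $\dot x=b(x)$. Otherwise there is an open set $U\subset S$ with $\mu(U)=1$ on which $\varphi$ has a continuous version $\psi$. The level sets of $\psi$ are one-dimensional manifolds, and $\psi$ is constant along the integral curves of every $\sigma_i$ in $U$. Each $\rho_s$ is carried by one component of $\psi^{-1}(s)$, which is an open arc. At each point of $S$ the vectors $\sigma_i$ span at most a line.
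\end{thm}

\begin{proof}
If the noise vanishes on $S$, each $\rho_s$ is a Dirac mass by Remark \ref{conseq} (i), and all claims follow. So assume that it does not, and fix a set $O_0$ given by Lemma \ref{box}.

\smallskip
{\it Step 1. The continuous phase.} Let $\hat S\subset S\times\T$ be the support of the image $\hat\mu$ of $\mu$ under $x\mapsto(x,\varphi(x))$. The measure $\hat\mu$ is stationary for the random continuous maps $(x,s)\mapsto(\Phi(t,\omega)x,s+t)$. So for fixed $t$ the preimage of $\hat S$ is almost surely a closed set of full $\hat\mu$-measure, and hence contains $\hat S$. By continuity in $t$, there is a set $\Omega_1$ of probability one on which these maps send $\hat S$ into itself for all $t\geq0$.

Let $N$ be the Borel set of points over which $\hat S$ has at least two elements. For $\omega\in\Omega_1$ we have $\Phi(t,\omega)N\subset N$. Over $O_0$ the set $\hat S$ is exactly the graph of $w$, so $N\cap O_0=\emptyset$. But by ergodicity, the solution from $\mu$-a.e.\ point visits $O_0$. Hence $\mu(N)=0$.

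Call a {\it chart} any open set $O\subset\R^2$, with a homeomorphism $(u,w)$ onto an open rectangle of height less than $\tau$, such that the graph of $w$ mod $\tau$ lies in $\hat S$. The set where the functions $w$ mod $\tau$ of two charts differ is open and contained in $N\cap S$, so it is empty. These functions therefore define a continuous map $\psi:U\to\T$ on the union $U$ of all charts. By invariance of domain, for $\omega\in\Omega_1$ the image of a chart under $\Phi(t,\omega)$ is a chart, with coordinates $(u,w+t)\circ\Phi(t,\omega)^{-1}$. Thus
\begin{equation}\label{equiv}
\Phi(t,\omega)U\subset U,\qquad\psi\circ\Phi(t,\omega)=\psi+t\ \mbox{ on } U,\qquad t\geq0,\ \omega\in\Omega_1 .
\end{equation}
As the stationary solution enters $O_0\subset U$, we get $\mu(U)=1$. As $\mu(N)=0$, we get $\psi=\varphi$ $\mu$-a.e. So $\rho_s(\psi^{-1}(s))=1$ for a.e.\ $s$, and by (\ref{equiv}) for all $s$.

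Letting $\varepsilon,\delta\to0$ in Lemma \ref{quick} and using (\ref{equiv}), we see that $\psi$ is constant along the integral curves of each $\sigma_j$ in $U$. Suppose that $\sigma_i$ and $\sigma_j$ were independent at a point of $S$. Lemma \ref{box} would give a chart nearby whose level sets are integral curves of $\sigma_i$, and hence transversal to $\sigma_j$. This is a contradiction, which proves the last claim of (iii).

\smallskip
{\it Step 2. The leaves move deterministically.} Each level set of $\psi$ is a one-dimensional manifold. Call its components {\it leaves}; there are countably many on each level. By (\ref{equiv}) and connectedness, $\Phi(t,\omega)$ maps each leaf into a single leaf. We show that for $t=\tau$ this leaf is not random.

Let $\Gamma$ be a leaf of level $0$, let $x\in\Gamma$, and put $X_t=\Phi(t,\omega)x$. Since $U$ is covered by countably many charts, there are $l\geq1$ and charts $O_1,\dots,O_l$ such that, with positive probability, $X_t\in O_j$ for all $t\in[(j-1)\tau/l,j\tau/l]$ and all $j$. A chart meets each level in a connected set. So on this event $X_t\in\Gamma_t$ for $0\leq t\leq\tau$, where the $\Gamma_t$ are deterministic leaves.

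In the rest of this step, $r$ and $t$ are rational multiples of $\tau$ in $[0,\tau]$. Choose points $y_t\in\Gamma_t$ and set
$$
A_t=\{X_r\in\Gamma_r\mbox{ for all }r\leq t\},\qquad
B_t=\{\Phi(r-t,\theta(t)\omega)y_t\in\Gamma_r\mbox{ for all }r\geq t\}.
$$
On $A_t$, the points $X_t$ and $y_t$ lie in the same leaf. Hence $A_\tau=A_t\cap B_t$ a.s., and $B_t$ is independent of $\mathcal F_0^t$. It follows that
$$
\PP(A_\tau\,|\,\mathcal F_0^t)=1_{A_t}\PP(B_t)\in\{0\}\cup[\PP(A_\tau),1].
$$
A martingale of the Brownian filtration has a continuous version. This one starts from $\PP(A_\tau)>0$, so it never reaches $0$. Therefore $\PP(A_\tau)=1$, and $\Phi(\tau,\omega)\Gamma\subset\Gamma_\tau$ a.s.

\smallskip
{\it Step 3. The section is an ordered arc.} Choose a leaf $\Gamma$ with $\rho_0(\Gamma)>0$. By Step 2, for each $k$ the function $P(k\tau)1_\Gamma$ is identically $0$ or identically $1$ on $\Gamma$. By Definition \ref{types} (c), it tends to $\rho_0(\Gamma)$ in $L^1(\rho_0)$. So $\rho_0(\Gamma)=1$, and $\Phi(\tau,\omega)\Gamma\subset\Gamma$ a.s.

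Suppose that $\Gamma$ is a circle. Then $\Phi(\tau,\omega)$ is a homeomorphism of $\Gamma$. By (\ref{equiv}) and injectivity, the map $(x,t)\mapsto\Phi(t,\omega)x$ on $\Gamma\times[0,\tau]$ identifies only $(x,\tau)$ with $(\Phi(\tau,\omega)x,0)$. It thus embeds a closed surface in the plane, which is impossible. So $\Gamma$ is homeomorphic to $\R$. The same applies on every level, which completes (iii).

Replacing $u$ by $-u$ where necessary, take all charts positively oriented. An orientation preserving continuous injection of the form $(u,w)\mapsto(g(u,w),w+c)$ is locally increasing in $u$. Applied to changes of charts, this orients the leaves. The map $\Phi(\tau,\omega)$ preserves the orientation of the plane, being joined to the identity through continuous injections. Hence it is strictly increasing on $\Gamma$, which we now identify with $\R$.

\smallskip
{\it Step 4. Synchronisation.} We use the order in the manner of Crauel and Flandoli \cite{cf}. Put $F_k=\Phi(k\tau,\theta(-k\tau)\omega)$. By martingale convergence (\cite{crauel}), the weak limit $\mu_\omega=\lim_kF_k\rho_0$ exists a.s. It is $\mathcal F_{-\infty}^0$-measurable, has mean $\rho_0$, and satisfies $\Phi(\tau,\omega)\mu_\omega=\mu_{\theta(\tau)\omega}$. In particular it is carried by $\Gamma$.

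For $0<c<1$, let $q_c(\omega)=\min\{y:\mu_\omega((-\infty,y])\geq c\}$. By Step 3, $\Phi(\tau,\omega)q_c(\omega)=q_c(\theta(\tau)\omega)$. As $q_c$ is independent of $\mathcal F_0^\tau$, its law $\lambda_c$ is invariant under $P^*(\tau)$. Also $\int_0^1\lambda_c\,dc=\rho_0$. So for each $a\in(0,1)$, the measure $\frac1a\int_0^a\lambda_c\,dc$ is invariant under $P^*(\tau)$ and bounded by $\rho_0/a$. By Definition \ref{types} (c) it equals $\rho_0$. Hence the non-decreasing function $c\mapsto\E\arctan q_c$ is constant. As the $q_c$ are ordered, they almost surely coincide. That is, $\mu_\omega=\delta_{y(\omega)}$, where $\Phi(\tau,\omega)y(\omega)=y(\theta(\tau)\omega)$ on a $\theta(\tau)$-invariant set of full measure. Define
$$
Y(s,\omega)=\Phi(s+k\tau,\theta(-k\tau)\omega)\,y(\theta(-k\tau)\omega),\qquad k\tau\geq-s .
$$
By the cocycle property, this does not depend on $k$ and satisfies (\ref{rpp}). It is adapted and has laws $\rho_s$. Any period of $Y$ is a period of $\rho$, and uniqueness follows from (\ref{levy}). This proves (i).

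For $\rho_0$-a.e.\ $x$, both $(-\infty,x]$ and $[x,\infty)$ have positive $\rho_0$-measure. Since $F_k$ is increasing and $F_k\rho_0\to\delta_y$, we get $F_kx\to y$ a.s. By continuity,
$$
\sup_{0\leq r\leq\tau}|\Phi(r,\omega)F_kx-Y(r,\omega)|\to0\quad\mbox{a.s.}
$$
Replacing $\omega$ by $\theta(k\tau)\omega$ shows that this supremum has the same law as the supremum of $|\Phi(t,\omega)x-Y(t,\omega)|$ over $k\tau\leq t\leq(k+1)\tau$. This proves (ii) for $s=0$. For other $s$, apply the same argument to $\vartheta_s\rho$, whose path is $Y(s+\cdot\,,\theta(-s)\omega)$.
\end{proof}

In the plane, the equivalence of the pathwise and the statistical notions of periodicity therefore needs no enlargement of the probability space.

\begin{cor}\label{equivalence}
For the planar equation (\ref{sde}), the following are equivalent:

(i) there is an adapted random periodic path which is not stationary;

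(ii) there is a periodic measure which is not constant;

(iii) some ergodic invariant measure is not mixing.

\noindent None of these holds if the support of each ergodic invariant measure, other than a Dirac mass, contains a point at which the $\sigma_i$ span $\R^2$.
\end{cor}

\begin{proof}
If the law of an adapted random periodic path is constant, the path is stationary by (\ref{levy}). So (i) implies (ii). If (iii) fails, no measure is of periodic type, and the set $\mathcal C$ consists of invariant measures. By Theorem \ref{every} and continuity, a periodic measure takes its values in $\mathcal C$, so it is constant. Thus (ii) implies (iii). The remaining claims follow from Theorem \ref{path}.
\end{proof}

\begin{rmk}
(i). No pathwise convergence can be expected for the stationary type. Planar SDEs with additive noise can have a positive Lyapunov exponent (\cite{ce}).

(ii). Example 2.2 in the arXiv version of \cite{fz} is the equation
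$$
dx_1=[-x_2+x_1(1-|x|^2)]\,dt+x_1\,dW^1,\qquad dx_2=[x_1+x_2(1-|x|^2)]\,dt+x_2\,dW^2 .
$$
Its noise spans $\R^2$ off the axes, and only the zero solution stays on the axes. By Corollary \ref{equivalence}, all its adapted random periodic paths are stationary. This disagrees with Proposition 2.3 there. The proof of that proposition takes the pull-back limit of the real-valued angle to be independent of the initial angle. This cannot hold, since adding $\pi$ to the initial angle adds $\pi$ to the solution at all times. The general theory of \cite{fz} does not depend on this example.
\end{rmk}

\section{Higher dimensions: noise of corank two}

In $\R^3$ the alternative fails already for flows, because of quasi-periodic tori. We show here that what matters is the number of directions free of noise. The topological argument is replaced by a study of the derivative of the solution with respect to the noise, as in the Malliavin calculus (\cite{nualart}).

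\begin{thm}\label{high}
Let (\ref{sde}) be a non-exploding equation on $\R^d$, $d\geq2$, with $C^\infty$ coefficients. Assume that there is a linear subspace $V$ of dimension $d-2$ such that
$$
V\subset{\rm span}\{\sigma_1(x),\dots,\sigma_n(x)\}\quad\mbox{for every } x .
$$
Then every ergodic invariant measure is of stationary type or of periodic type, and the conclusion of Theorem \ref{every} holds.
\end{thm}

\begin{proof}
The proof of Theorem \ref{every} uses the dimension only through the alternative. So let $\mu$ be ergodic, with support $S$. By Proposition \ref{criterion}, it suffices to derive a contradiction from the assumption that $\Delta(s)>0$ for all $s\neq0$.

\smallskip
{\it Step 1.} For $t\in\R$ put
$$
\Lambda_t(x)=\{y:p(y)\sim\vartheta_tp(x)\},\qquad\Lambda(x)=\bigcup_t\Lambda_t(x).
$$
The sets $\Lambda(x)$ partition $\R^d$. By Lemma \ref{forecast}, $\mu$-a.e.\ $x$ has the following two properties: the $\Lambda_t(x)$ are pairwise disjoint, and $X_t\in\Lambda_t(x)$ for all $t\geq0$, $\PP_x$-a.s. For such $x$, the set $\Lambda(x)$ is Borel, and so is the map which equals $t$ on $\Lambda_t(x)$. By stationarity, the image of $\mu|_{\Lambda(x)}$ under this map is a finite translation invariant measure on $\R$. Hence $\mu(\Lambda(x))=0$. A $\sigma$-finite Borel measure $\ell$ charges only countably many disjoint sets. Therefore, for each such $\ell$,
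\begin{equation}\label{thin}
\ell(\Lambda(x))=0\quad\mbox{for $\mu$-a.e. } x .
\end{equation}

\smallskip
{\it Step 2.} Fix $x$ with the two properties above, such that $\Lambda(x)$ has Lebesgue measure zero, and fix $T>0$. Let $J_t$ be the derivative of $X_t$ with respect to the initial point, and set
$$
R_T={\rm span}\{J_TJ_s^{-1}\sigma_i(X_s):0\leq s\leq T,\ 1\leq i\leq n\}.
$$
We claim that $\dim R_T\leq d-2$ a.s. Suppose not. Writing $\sigma=(\sigma_1,\dots,\sigma_n)$, there are then deterministic step functions $h_1,\dots,h_{d-1}:[0,T]\to\R^n$ such that the vectors
\begin{equation}\label{vectors}
\int_0^TJ_TJ_s^{-1}\sigma(X_s)h_j(s)\,ds,\qquad j=1,\dots,d-1,
\end{equation}
are independent with positive probability. For $\xi\in\R^{d-1}$ and $c>0$, let $F(\xi,c)=Z_T$, where
$$
dZ=c^2b(Z)\,ds+c\,\sigma(Z)\Big(dW+\sum_j\xi_jh_j(s)\,ds\Big),\qquad Z_0=x .
$$
There is a version of $F$ which is smooth on a random neighbourhood of $(0,1)$ (\cite{kunita}, Section 4.7), and the derivatives $\partial_{\xi_j}F(0,1)$ are the vectors (\ref{vectors}). By the Cameron--Martin theorem and Brownian scaling, the law of $F(\xi,c)$ is equivalent to $P(c^2T,x,\cdot)$. By Fubini's theorem, almost surely
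\begin{equation}\label{levels}
F(\xi,c)\in\Lambda_{c^2T}(x)\quad\mbox{for a.e. }(\xi,c).
\end{equation}

Fix a sample for which (\ref{levels}) holds and $\partial_\xi F$ has rank $d-1$ near $(0,1)$. The full derivative of $F$ cannot have rank $d$ at any point there. Otherwise $\Lambda(x)$ would have positive Lebesgue measure, by the inverse function theorem. So its rank is constantly $d-1$. Choose a linear map $\Pi:\R^d\to\R^{d-1}$ with $\Pi\,\partial_\xi F(0,1)$ invertible. Then $(\eta,c)=(\Pi F,c)$ are local coordinates, and $\Pi$ is injective on the range of the derivative of $F$. In these coordinates $\Pi\,\partial_cF=0$, so $\partial_cF=0$, and $F$ depends on $\eta$ only. By (\ref{levels}) and Fubini's theorem, one value of $F$ lies in two different sets $\Lambda_t(x)$. This contradiction proves the claim.

\smallskip
{\it Step 3.} Taking $s=T$ in the definition of $R_T$ shows that $V\subset R_T$. So $R_T=V$ a.s., for all rational $T$ and $\mu$-a.e.\ $x$. By continuity, the case $s=T$ shows that all $\sigma_i$ take values in $V$ on $S$, and the case $s=0$ shows that $J_tV\subset V$ for all $t$.

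Given $y\in S$, choose $d-2$ of the fields $\sigma_i$ which span $V$ at $y$. By Lemma \ref{quick}, composing their local flows gives an immersion of a neighbourhood of $0\in\R^{d-2}$ into $S\cap(y+V)$. So $S\cap(y+V)$ is open as well as closed in $y+V$. That is, $S+V=S$.

Let $Q$ be the orthogonal projection onto the plane $V^\perp$, and let $e\in V$. Since $Q\sigma_i=0$ on $S=S+V$, we have $Q\nabla\sigma_i(y)V=0$ for $y\in S$. Applying $Q$ to the equation for $J_te$ then gives
$$
0=\int_0^tQ\nabla b(X_s)J_se\,ds .
$$
Hence $Q\nabla b(x)e=0$ for $\mu$-a.e.\ $x$, and so on all of $S$. Thus $Qb(x)=Qb(Qx)$ on $S$, and $y(t)=QX_t$ solves the planar equation $\dot y=Qb(y)$. The image of $\mu$ under $Q$ is an ergodic invariant measure of this equation. By Remark \ref{conseq} (i), it sits on an equilibrium or a closed orbit $K$. So $S=K+V$ is a manifold.

For $x\in S$, the $V$-component of the solution satisfies an SDE on $V$ with non-degenerate noise. Therefore $P(t,x,\cdot)$ is absolutely continuous on $y(t)+V$ for every $t>0$ (\cite{nualart}, Section 2.3). As it is carried by $\Lambda(x)$, the set $\Lambda(x)$ has positive volume in $S$ for $\mu$-a.e.\ $x$. This contradicts (\ref{thin}) with $\ell$ the volume measure of $S$.
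\end{proof}

\begin{rmk}
(i). For smooth non-exploding equations, the theorem covers any drift on $\R^3$ with any nonzero additive noise, such as the Lorenz system forced in a single direction. It also covers planar equations driven by Ornstein--Uhlenbeck noise, and mechanical systems $\ddot q=f(q,\dot q)+\dot W$ with two degrees of freedom.

(ii). The dimension $d-2$ is optimal. Take the product of a smooth flow on $\R^3$ having a quasi-periodic invariant two-torus with an Ornstein--Uhlenbeck process on $\R^{d-3}$. It has an ergodic invariant measure whose generator has two rationally independent imaginary eigenvalues. By Remark \ref{conseq} (ii), this measure is of neither type.
\end{rmk}

\end{document}
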